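\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{indentfirst}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{Proposition}[theoremalph]{Proposition}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem*{Claim}{Claim}

\begin{document}

\title{Continuum-wise expansive chain classes\\ without genericity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that, for an arbitrary $C^1$ diffeomorphism, if the chain
class of a hyperbolic periodic point stays continuum-wise expansive
under perturbation, then the homoclinic class of that point is
hyperbolic and stable. Neither genericity nor local maximality is
assumed.
\end{abstract}

\section{Introduction}

Throughout, $M$ is a closed Riemannian manifold and ${\rm Diff}^1(M)$
carries the $C^1$ topology. Let $p$ be a hyperbolic periodic point of
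$f\in{\rm Diff}^1(M)$. We write $p_g$ for its continuation, and
$W^s(p)$, $W^u(p)$ for the invariant manifolds of its orbit. The
notation $q\sim p$ means that $q$ is a hyperbolic periodic point
homoclinically related to $p$, and $\pi(q)$ is its period.

Two compact invariant sets are attached to $p$. The \emph{homoclinic
class} $H(p)$ is the closure of $\{q:q\sim p\}$. The \emph{chain class}
$C(p)$ consists of the points joined to $p$, in both directions, by
$\varepsilon$-pseudo-orbits for every $\varepsilon>0$. One always has
$H(p)\subset C(p)$, with equality for $C^1$ generic $f$ \cite{BoC04}.
The classes $H(p_g)$ and $C(p_g)$ are taken with respect to $g$.

A compact invariant set is \emph{expansive} with constant $\alpha>0$ if
no two distinct points of it have orbits that stay $\alpha$-close at all
times. It is \emph{continuum-wise expansive}, or \emph{cw-expansive}
\cite{Kat93}, if for some $\alpha>0$ it contains no nontrivial continuum
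all of whose iterates have diameter at most $\alpha$. Expansive sets are
cw-expansive, and so are all totally disconnected sets. We call $H(p)$
\emph{robustly expansive} if $H(p_g)$ is expansive, with a common
constant, for all $g$ near $f$.

An eigenvalue $\sigma$ of a periodic point $q$ is \emph{$\delta$-weak}
if $(1-\delta)^{\pi(q)}<|\sigma|<(1+\delta)^{\pi(q)}$. We call $H(p)$ a
\emph{star class} if there is $\delta>0$ such that, for all $g$ near
$f$, no $q\sim p_g$ has a $\delta$-weak eigenvalue. For a star class
there are $\iota\in\mathbb N$, $K\ge1$ and $\lambda\in(0,1)$ such that
Ma\~n\'e's inequalities
\begin{equation}\tag{M}\label{M}
\begin{gathered}
\prod_{j=0}^{k-1}\|Dg^{\iota}|_{E^s(g^{j\iota}q)}\|\le K\lambda^{k},
\qquad
\prod_{j=1}^{k}\|Dg^{-\iota}|_{E^u(g^{j\iota}q)}\|\le K\lambda^{k},\\
\|Dg^\iota|_{E^s(q)}\|\cdot\|Dg^{-\iota}|_{E^u(g^{\iota}q)}\|\le\lambda
\end{gathered}
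\end{equation}
hold for all $g$ near $f$ and all $q\sim p_g$ with $\pi(q)>\iota$, where
$k=[\pi(q)/\iota]$ (see Lemma \ref{Lem:mane}). Our results rest on the
next statement, whose proof uses no perturbation.

\begin{Proposition}\label{Prop:main}
Let $p$ be a hyperbolic periodic point of $f\in{\rm Diff}^1(M)$, and let
$g_n\to f$ satisfy \eqref{M} with constants independent of $n$. If
$C(p)$ is cw-expansive, then
$$\Lambda=\bigcap_{m}\overline{\bigcup_{n\ge m}H(p_{g_n})}$$
is a hyperbolic set of $f$. If $g_n=f$ for all $n$, it is enough that
one of the sets $C(p)\cap\overline{W^u(p)}$ and
$C(p)\cap\overline{W^s(p)}$ be cw-expansive.
\end{Proposition}

Robustly expansive homoclinic classes were introduced in \cite{PPV05}.
They are known to be hyperbolic in codimension one \cite{PPSV09}, when
the germ of $f$ along the class is expansive \cite{SaV06}, and for
generic $f$ \cite{SaV09}; see \cite{LeL10} for locally maximal classes.
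Yang and Gan \cite{YaG09} showed that for generic $f$ every expansive
homoclinic class is a star class, and deduced that it is hyperbolic.
Wang \cite{Wan18} then proved that for generic $f$ the absence of weak
eigenvalues suffices. Without genericity, hyperbolicity is known for
robustly shadowable chain classes \cite{WGW09} and for structurally
stable homoclinic classes \cite{Wan18}. Our main theorem holds for every
$f$, in every dimension and index, and replaces expansiveness by
cw-expansiveness.

\begin{theoremalph}\label{Thm:chain}
Let $p$ be a hyperbolic periodic point of any $f\in{\rm Diff}^1(M)$.
Each of the following properties implies the next.
\begin{enumerate}
\item[(a)] $C(p)$ is hyperbolic.
\item[(b)] $C(p_g)$ is cw-expansive for every $g$ near $f$, with a
constant that may depend on $g$.
\item[(c)] $C(p)$ is cw-expansive and $H(p)$ is a star class.
\item[(d)] $H(p)$ is a locally maximal hyperbolic set, and $H(p_g)$ is
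its hyperbolic continuation for every $g$ near $f$.
\end{enumerate}
If all periodic orbits of $f$ are hyperbolic, the four properties are
equivalent.
\end{theoremalph}

An expansive homoclinic class of a generic $f$ satisfies (c), by
\cite{BoC04} and the first step of \cite{YaG09}. So the theorem of Yang
and Gan is a special case of (c)$\Rightarrow$(d). For robustly expansive
homoclinic classes we obtain the following.

\begin{theoremalph}\label{Thm:homoclinic}
For any $f\in{\rm Diff}^1(M)$, a robustly expansive homoclinic class
$H(p)$ is hyperbolic as soon as $C(p)\cap\overline{W^u(p)}$ or
$C(p)\cap\overline{W^s(p)}$ is cw-expansive. This is the case if
$H(p)=C(p)$, if $C(p)$ is totally disconnected, or if $H(p)$ is Lyapunov
stable for $f$ or for $f^{-1}$.
\end{theoremalph}

We have not been able to remove the extra hypothesis from Theorem
\ref{Thm:homoclinic}. Whether every robustly expansive homoclinic class
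is hyperbolic is therefore not settled here. Nor do we know whether
(b)$\Rightarrow$(a) when $f$ has non-hyperbolic periodic orbits. On the
other hand, the example in Section \ref{Sec:example} shows that
(b)$\Rightarrow$(d) is false if $C(p_g)$ is replaced by $H(p_g)$.

The idea of using chain recurrence to control the size of invariant
manifolds comes from Sambarino and Vieitez \cite{SaV09}, and the case
$H(p)=C(p)$ of Theorem \ref{Thm:homoclinic} is essentially theirs.
Closing up hyperbolic orbit segments into a weak periodic orbit goes
back to Liao and Ma\~n\'e, and was used for classes in
\cite{BGY09,WGW09}. The new ingredient is Lemma \ref{Lem:shadow}, a
shadowing lemma that needs only cw-expansiveness and is uniform in the
diffeomorphism. The continuum built in its proof is in the spirit of
Crovisier's central models \cite{Cro10}.

\section{Proof of Proposition \ref{Prop:main}}

We may assume that no $H_n=H(p_{g_n})$ is a single orbit. Put
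$$G_n=g_n^\iota,\qquad c=-\log\lambda,\qquad \eta=c/4,\qquad
\gamma=c/8.$$
The points $q\sim p_{g_n}$ of period larger than $\iota$ are dense in
$H_n$. By the last inequality of \eqref{M}, their hyperbolic splittings
extend to a dominated splitting $E\oplus F$ over each $H_n$ and over
$\Lambda$. It is continuous on the compact set
$\bigcup_n(\{g_n\}\times H_n)\cup(\{f\}\times\Lambda)$; see
\cite[Appendix B]{BDV05}. For $x\in H_n$ put
$$a(x)=\log\|DG_n|_{E(x)}\|,\qquad
b(x)=-\log\|DG_n^{-1}|_{F(G_nx)}\|.$$
These functions are bounded and equicontinuous, uniformly in $n$, and
$b-a\ge c$.

Write $\bar a$ and $\bar b$ for averages along a periodic sequence. On
the $G_n$-orbit of any $q\sim p_{g_n}$ we have
\begin{equation}\label{average}
\bar a\le-c,\qquad \bar b\ge c.
\end{equation}
Indeed, $q$ has a transverse homoclinic point. So there are
$q_j\sim p_{g_n}$ with $\pi(q_j)\to\infty$ whose orbits stay $1/j$-close
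to that of $q$ during the first $(1-1/j)\pi(q_j)$ iterates. Apply
\eqref{M} to $q_j$ and let $j\to\infty$.

\medskip
\noindent{\bf Charts.}
On $T_xM=E(x)\oplus F(x)$ we use the norm
$|v|=\max\{\|v^E\|,\|v^F\|\}$. Fix $\theta>0$, smaller than half the
conorm of every $DG_n|_{E}$ and $DG_n|_F$, such that
$$e^a+2\theta\le e^{a+\gamma},\qquad e^b-\theta\ge e^{b-\gamma}.$$
By uniform continuity there are $r,\varepsilon_0>0$ and $D>1$,
independent of $n$, with the following property. If $(x_k)$ is an
$\varepsilon_0$-pseudo-orbit of $G_n$ in $H_n$, then on $\{|v|\le r\}$
$$\exp_{x_{k+1}}^{-1}\circ\, G_n\circ\exp_{x_k}
=(L_k^E\oplus L_k^F)+\phi_k,$$
where $L_k^E$ and $L_k^F$ are the restrictions of $DG_n(x_k)$ to $E$ and
$F$, followed by isometries onto $E(x_{k+1})$ and $F(x_{k+1})$, and
$${\rm Lip}(\phi_k)\le\theta,\qquad
|\phi_k(0)|\le D\,d(G_nx_k,x_{k+1}).$$
Extend $\phi_k$ to $T_{x_k}M$ by composing it with the $1$-Lipschitz
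retraction onto $\{|v|\le r\}$. Then $\Phi_k=(L_k^E\oplus L_k^F)+\phi_k$
is a homeomorphism, which we may take to be $D$-bi-Lipschitz.

For $\rho\le r$, an orbit $(z_k)$ of $G_n$ \emph{$\rho$-follows} $(x_k)$
if $z_k=\exp_{x_k}v_k$ with $|v_k|\le\rho$. Such orbits correspond
exactly to the sequences with $v_{k+1}=\Phi_k(v_k)$ and $|v_k|\le\rho$.

Call $w$ \emph{vertical} if $\|w^E\|\le\|w^F\|$. Let $w=v-v'$ and
$w'=\Phi_k(v)-\Phi_k(v')$. Since $b-a>2\gamma$, the choice of $\theta$
gives
\begin{equation}\label{cones}
\begin{aligned}
w\text{ vertical}&\ \Longrightarrow\
w'\text{ vertical and }|w'|\ge e^{b(x_k)-\gamma}|w|,\\
w'\text{ not vertical}&\ \Longrightarrow\
|w'|\le e^{a(x_k)+\gamma}|w|.
\end{aligned}
\end{equation}
The same holds for tangent vectors at points of $\{|v|\le r\}$. A
\emph{vertical graph} is the graph of a $1$-Lipschitz map
$F(x_k)\to E(x_k)$. Each $\Phi_k$ sends vertical graphs onto vertical
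graphs.

A periodic $\varepsilon_0$-pseudo-orbit in $H_n$ is of \emph{saddle
type} if $\bar a<-\gamma$ and $\bar b>\gamma$.

\begin{Lemma}\label{Lem:saddle}
\begin{enumerate}
\item An orbit that $r$-follows a pseudo-orbit of saddle type is a
hyperbolic periodic orbit. Any orbit that $r$-follows the same
pseudo-orbit for all large $k$ (resp.\ $-k$) lies in its stable
(resp.\ unstable) manifold.
\item Suppose that $(x_k)$ agrees with a pseudo-orbit of saddle type
near $+\infty$, and with another one near $-\infty$. Along an orbit that
$r$-follows $(x_k)$, no nonzero tangent vector has a bounded orbit.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $(w_k)$ be the difference of two distinct orbits, or the orbit of a
nonzero tangent vector, read in the charts. We use \eqref{cones} at an
end of saddle type. If $(w_k)$ is bounded as $k\to+\infty$, it is never
vertical, and so it tends to $0$. If it is bounded as $k\to-\infty$, it
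is always vertical, and so it tends to $0$ in the past. The two cases
exclude each other. This proves item 2, and shows that at most one orbit
$r$-follows a pseudo-orbit of saddle type. That orbit is then periodic,
and it is hyperbolic by item 2.
\end{proof}

An $\varepsilon$-pseudo-orbit $(x_k)_{k\in\mathbb Z}$ of $G_n$ in $H_n$
is \emph{admissible} if
\begin{itemize}
\item near $-\infty$ it is the $G_n$-orbit of a point
$q_0\sim p_{g_n}$;
\item whenever $x_k\ne G_nx_{k-1}$, we have
$\sum_{j=k}^{l}(a(x_j)+\eta)\le0$ for all $l\ge k$.
\end{itemize}
No expansion of $F$ is required, and the number of jumps is arbitrary.

\begin{Lemma}\label{Lem:shadow}
Assume that $C(p)$ is cw-expansive, or that $g_n=f$ for all $n$ and
$C(p)\cap\overline{W^u(p)}$ is cw-expansive. For every small $\alpha>0$
there are $\varepsilon>0$ and $n_0$ such that, for $n\ge n_0$, every
admissible $\varepsilon$-pseudo-orbit in $H_n$ is $2\alpha$-followed by
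an orbit of $G_n$.
\end{Lemma}

\begin{proof}
Take $\alpha<r/2$. By \eqref{average} we can shift the indices so that
$(x_k)_{k\le0}$ is the orbit of $q_0$ and
$\sum_{j=-m}^{-1}(b(x_j)-\eta)\ge0$ for all $m\ge1$.

Consider the images of $F(x_{-m})$ under the maps $\Phi_k$, and let
$m\to\infty$ along a subsequence. We obtain vertical graphs
$W_k\subset T_{x_k}M$ with $\Phi_k(W_k)=W_{k+1}$ for all $k$, and
$0\in W_k$ for $k\le0$. By \eqref{cones}, the preimages of a point
$v_0\in W_0$ satisfy
\begin{equation}\label{past}
|v_{-m}|\le e^{-(\eta-\gamma)m}|v_0|\qquad(m\ge0).
\end{equation}

Let $o_k$ be the point of $W_k$ over $0\in F(x_k)$. Since $W_{k+1}$ is a
vertical graph through $\Phi_k(o_k)$,
$$|o_{k+1}|\le\|\Phi_k(o_k)^E\|+\|\Phi_k(o_k)^F\|
\le e^{a(x_k)+\gamma}|o_k|+2|\phi_k(0)|.$$
Now $o_0=0$, and $\phi_k(0)\ne0$ only at a jump. Admissibility therefore
gives
$$|o_k|\le2D\varepsilon\sum_{m\ge0}e^{-(\eta-\gamma)m}.$$

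We identify $W_k$ with $F(x_k)$ by projection. Let
$\Psi_k:F(x_{k+1})\to F(x_k)$ be the map induced by $\Phi_k^{-1}$, and
let $\Delta_k(t)$ be the closed ball of radius $t$ in $F(x_k)$. Given
$\delta\in(0,\alpha)$, choose
$\varepsilon(\delta)\le\min\{\delta,\varepsilon_0\}$ so small that every
admissible $\varepsilon(\delta)$-pseudo-orbit satisfies
\begin{equation}\label{offset}
|o_k|\le\delta,\qquad \|\Psi_k(0)\|\le\delta\qquad\text{for all }k.
\end{equation}

\begin{Claim}
There are $\delta$ and $n_0$ such that, for $n\ge n_0$, every admissible
$\varepsilon(\delta)$-pseudo-orbit in $H_n$ satisfies
$$\Psi_k\circ\cdots\circ\Psi_{l-1}(\Delta_l(\delta))
\subset{\rm int}\,\Delta_k(\alpha)\qquad(0\le k\le l).$$
\end{Claim}

The Claim implies the lemma. Indeed, together with \eqref{past} and
\eqref{offset} it shows that all preimages of $o_l$ have norm at most
$2\alpha$, and we take a limit of these orbits as $l\to\infty$.

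Suppose that the Claim is false. Then it fails for pseudo-orbits with
$\delta=\delta_j\to0$ and $n=n_j\to\infty$. Fix $j$, and let $l\ge1$ be
minimal such that the inclusion fails for some $k$. For $t\in[0,\delta]$
define
$$R_l=\Delta_l(t),\qquad
R_k=\Psi_k(R_{k+1})\cup\Delta_k(\delta)\quad(0\le k<l).$$
By \eqref{offset}, each $R_k$ is a continuum containing $0$. For $t=0$
we have $R_{l-1}=\Delta_{l-1}(\delta)$, so the minimality of $l$ gives
$R_k\subset{\rm int}\,\Delta_k(\alpha)$ for all $k$. For $t=\delta$ this
is false. By continuity we can choose $t$ such that
$R_k\subset\Delta_k(\alpha)$ for all $k$ and some $R_s$ meets
$\partial\Delta_s(\alpha)$.

Let $A_j\subset M$ be the image under $\exp_{x_s}$ of the part of $W_s$
over $R_s$. It is a continuum whose diameter is bounded below
independently of $j$. We examine its iterates under $G_{n_j}$.

\emph{The past.} We have $\Psi_k(R_{k+1})\subset R_k$, and points of
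$W_k$ over $\Delta_k(\alpha)$ have norm at most $2\alpha$. Using
\eqref{past} before time $0$, we see that the backward orbit of every
point of $A_j$ $2\alpha$-follows $(x_k)_{k\le s}$ and converges to the
orbit of $q_0$. In particular $A_j\subset W^u(q_0)$.

\emph{The future.} By the definition of the $R_k$, the forward orbit of
a point of $R_s$ passes through $R_s,\dots,R_k$ and lies in
$\Delta_k(\delta)$ at some time $k\in[s,l]$. At that time
$|v_k|\le2\delta$, and afterwards $|v_{i+1}|\le D|v_i|+D\delta$. Hence
every point of $A_j$ has a forward iterate within $O(\delta_j)$ of
$H_{n_j}$. Moreover, for each fixed $m$ and all large $j$, the first $m$
iterates of every point of $A_j$ $2\alpha$-follow
$x_s,\dots,x_{s+m}$.

Let $A$ be a Hausdorff limit of the $A_j$. It is a nontrivial continuum,
and ${\rm diam}\,f^m(A)\le D'\alpha$ for all $m\in\mathbb Z$, where $D'$
does not depend on $\alpha$. The set $H_{n_j}$ is chain transitive,
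$g_{n_j}\to f$ and $\delta_j\to0$. So the two paragraphs above give
arbitrarily fine pseudo-orbits of $f$ from $p$ to any point of $A$ and
back. Thus $A\subset C(p)$. If $g_n=f$ for all $n$, then also
$A_j\subset W^u(q_0)\subset\overline{W^u(p)}$, and so
$A\subset\overline{W^u(p)}$. For small $\alpha$ this contradicts the
assumed cw-expansiveness.
\end{proof}

\begin{Lemma}\label{Lem:contract}
If the conclusion of Lemma \ref{Lem:shadow} holds, there is $K_1$ such
that, for all large $n$, all $x\in H_n$ and all $k\ge1$,
$$\sum_{j=0}^{k-1}a(G_n^jx)\le K_1-\eta k.$$
\end{Lemma}

\begin{proof}
Choose $\alpha$ so small that $|a(x)-a(y)|\le\gamma$ whenever
$x,y\in H_n$ and $y=\exp_xv$ with $|v|\le2\alpha$. Take $\varepsilon$
and $n_0$ from Lemma \ref{Lem:shadow}, and let $n\ge n_0$. Partition $M$
into $m$ cells of diameter at most $\varepsilon$, and let $D_0$ be a
bound for $|a+\eta|$.

Let $O=(y_k)_{k\in\mathbb Z}$ be the $G_n$-orbit of a point
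$q_0\sim p_{g_n}$, with period $\tau$. Define $S_k$ by $S_0=0$ and
$S_{k+1}-S_k=a(y_k)+\eta$. Call $k$ a \emph{Pliss time} if $S_l\le S_k$
for all $l\ge k$. By \eqref{average}, $S_k\to-\infty$ as $k\to+\infty$,
so Pliss times exist. They form a $\tau$-periodic set.

A \emph{block} is a segment $y_s,\dots,y_{t-1}$ where $s<t$ are
consecutive Pliss times. The sums of $a+\eta$ over the initial segments
of a block are nonpositive. Since $S_t=\max_{l>s}S_l\ge S_{s+1}$, the
sum over the whole block lies in $[-D_0,0]$. We show that every block
has length less than
$$L=(m+1)D_0/\eta.$$

Suppose that the block from $s$ to $t$ has length at least $L$. We
complete it to a periodic pseudo-orbit as follows. Given the current
Pliss time $u\in[t,s+\tau]$, initially $u=t$, let $u'$ be the last Pliss
time in $[u,s+\tau]$ such that $y_{u'}$ is in the cell of $y_u$. If
$u'=s+\tau$, stop. Otherwise append the block starting at $u'$, and
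continue from the Pliss time following $u'$. No cell is used twice. We
thus obtain a periodic $\varepsilon$-pseudo-orbit $\Gamma$ that starts
at $y_s$, consists of at most $m+1$ blocks, and has period at least $L$.
Along $\Gamma$,
$$-c/2=-2\eta\le\bar a\le-\eta,\qquad \bar b\ge\bar a+c\ge c/2.$$
So $\Gamma$ is of saddle type. By \eqref{average}, so is $O$.

For $j\ge1$, consider the pseudo-orbit made of $(y_k)_{k<s}$, then $j$
periods of $\Gamma$, then $(y_k)_{k\ge s}$. After each jump it is a
concatenation of blocks, so it is admissible. It is therefore
$2\alpha$-followed by an orbit. Let $j\to\infty$, placing the time
origin at the beginning, in the middle, or at the end of the $j$
periods. In the limit we obtain three orbits, which $2\alpha$-follow,
respectively,
$$\text{$O$ then $\Gamma$},\qquad \text{$\Gamma$ at all times},\qquad
\text{$\Gamma$ then $O$}.$$

By Lemma \ref{Lem:saddle}, the second is the orbit of a hyperbolic
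periodic point $q$. The other two lie in $W^u(q_0)\cap W^s(q)$ and
$W^u(q)\cap W^s(q_0)$, and along each of them the tangent spaces of the
two manifolds meet only in $0$. Counting dimensions, both intersections
are transverse. Hence $q\sim p_{g_n}$. But the choice of $\alpha$ gives
$\bar a\ge-c/2-\gamma>-c$ on the $G_n$-orbit of $q$, which contradicts
\eqref{average}.

So every point of $O$ reaches a Pliss time in fewer than $L$ steps, and
the inequality holds on $O$ with $K_1=D_0L$. It extends to $H_n$ by
density.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{Prop:main}]
Assume that $C(p)$ is cw-expansive. Lemmas \ref{Lem:shadow} and
\ref{Lem:contract} give $\|DG_n^k|_{E}\|\le e^{K_1-\eta k}$ on $H_n$ for
large $n$, so $E$ is uniformly contracted on $\Lambda$. The hypotheses
also hold for $g_n^{-1}\to f^{-1}$, so $F$ is uniformly expanded on
$\Lambda$.

Now let $g_n=f$ for all $n$. By symmetry we may assume that
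$C(p)\cap\overline{W^s(p)}$ is cw-expansive. The two lemmas, applied to
$f^{-1}$, give $\sum_{j=0}^{k-1}b(f^{j\iota}x)\ge\eta k-K_1$ on $H(p)$.
So there is $N$ such that, along every sufficiently fine pseudo-orbit in
$H(p)$, the sum of $b-\gamma$ over any $N$ consecutive terms is at least
$\log2$. By \eqref{cones}, the composition of any $N$ consecutive maps
$\Psi_k$ is then a $\frac12$-contraction. With \eqref{offset}, this
shows that the sets in the Claim have radius $O(\delta)$, so the Claim
holds for $f$. Since cw-expansiveness was used only to prove the Claim,
Lemma \ref{Lem:contract} applies and $E$ is uniformly contracted.
\end{proof}

\section{Proofs of Theorems \ref{Thm:chain} and \ref{Thm:homoclinic}}

The first lemma is known; see \cite{YaG09,Wen16}. We recall the argument
because we need constants that are uniform in $g$.

\begin{Lemma}\label{Lem:mane}
If $H(p)$ is a star class, then \eqref{M} holds, with the same
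constants, for all $g$ near $f$.
\end{Lemma}

\begin{proof}
We use two results.
\begin{itemize}
\item (Gourmelon \cite{Gou16}.) Let $q\sim p_g$. Consider a path of
hyperbolic linear cocycles over the orbit of $q$ that starts at $Dg$ and
stays $\varepsilon$-close to it. Its endpoint is the derivative along
this orbit of a diffeomorphism $h$ for which $q\sim p_h$. The distance
from $h$ to $g$ tends to $0$ with $\varepsilon$, uniformly for $g$ near
$f$.
\item (Ma\~n\'e \cite[Lemma II.3]{Man82}.) Consider a family of periodic
sequences of linear isomorphisms that are uniformly bounded together
with their inverses. If, for some $\varepsilon>0$, all
$\varepsilon$-perturbations of these sequences are hyperbolic, then the
family satisfies \eqref{M} with common constants.
\end{itemize}
Take the family of the derivatives along the orbits of all $q\sim p_g$,
for $g$ in a small neighborhood of $f$. Suppose that an
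$\varepsilon$-perturbation of one of them is not hyperbolic. Follow the
segment leading to it, and stop just before hyperbolicity is first lost.
Gourmelon's result gives $h$ near $f$ and $q\sim p_h$ with an
arbitrarily weak eigenvalue. This is impossible for small $\varepsilon$,
so Ma\~n\'e's result applies.
\end{proof}

The next proof adapts a radial perturbation used in \cite{SaV06,Wen16}.

\begin{Lemma}\label{Lem:star}
If $C(p_g)$ is cw-expansive for all $g$ near $f$, then $H(p)$ is a star
class.
\end{Lemma}

\begin{proof}
Otherwise there are $g$ arbitrarily close to $f$ and $q\sim p_g$, not on
the orbit of $p_g$, with an arbitrarily weak eigenvalue. Passing to
inverses if necessary, we may assume that the spectral radius of
$Dg^{\pi(q)}|_{E^s(q)}$ is $e^{-\kappa\pi(q)}$ with $\kappa>0$
arbitrarily small.

By Franks' lemma \cite{Fra71}, after an arbitrarily small perturbation
$Dg^{\pi(q)}(q)$ is diagonalizable over $\mathbb C$, and $g$ coincides
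with its derivative $A$ in exponential charts near the orbit of $q$. The
relation $q\sim p_g$ persists. We work in these charts and put
$B=e^\kappa A$. The forward iterates of $B|_{E^s}$ are bounded. Let
$N\subset E^s$ be the nonzero subbundle corresponding to the eigenvalues
of $B^{\pi(q)}$ of modulus one.

Choose $x\in E^s\cap W^u(p_g)$ and $y\in E^u\cap W^s(p_g)$ so small that
the segments $[0,B^nx]$ and $[0,A^{-n}y]$, $n\ge0$, lie well inside the
linear region. Take $t_0>0$ so small that the $t_0$-neighborhood of the
orbit of $q$ lies well inside this region and misses the backward orbit
of $x$, the forward orbit of $y$ and the orbit of $p_g$. Put
$t_1=e^{-2}t_0$. Let $\beta:[0,\infty)\to[0,1]$ be smooth, equal to $1$
exactly on $[0,t_1]$, zero on $[t_0,\infty)$, and such that
$|t\beta'(t)|\le1$. Define
$$\psi(v)=e^{\kappa\beta(\|v\|)}v,\qquad h=\psi\circ g,$$
with $\psi$ equal to the identity outside the charts. Then $h$ is a
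diffeomorphism $O(\kappa)$-close to $g$.

On the set
$$Y=\{w\in N:\ \|AB^nw\|\le t_1\text{ for all }n\in\mathbb Z\}$$
we have $h=B$, so every point of $Y$ is recurrent. Each fiber of $Y$ is
a convex neighborhood of $0$ in the fiber of $N$. A connected set of
chain recurrent points lies in one chain class, so $Y$ lies in the chain
class of $q$ for $h$.

The point $h^{-n}(y)$ belongs to $[0,A^{-n}y]$. So the $h$-orbit of $y$
goes from the orbit of $q$ to that of $p_h$. The backward $h$-orbit of
$x$ converges to the orbit of $p_h$, and $h^n(x)=s_nB^nx$, where
$$s_0=1,\qquad s_{n+1}=s_ne^{\kappa(\beta(\|Ah^n(x)\|)-1)}.$$
The sequence $s_n$ is nonincreasing. If $s_n\to0$, the orbit of $x$
converges to that of $q$. Otherwise $\beta(\|Ah^n(x)\|)\to1$, and every
limit point of $h^n(x)$ lies in $Y$. In both cases $Y\subset C(p_h)$.

Short segments of $Y$ through $0$ have uniformly short iterates. So
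$C(p_h)$ is not cw-expansive, a contradiction.
\end{proof}

Below we use two standard consequences of the shadowing lemma for
hyperbolic sets. A chain transitive hyperbolic set containing $p$ lies
in $H(p)$, and a hyperbolic homoclinic class is locally maximal.

\begin{proof}[\bf Proof of Theorem \ref{Thm:chain}]
(a)$\Rightarrow$(b). The class $C(p_g)$ depends upper semicontinuously
on $g$. So it is hyperbolic, and hence expansive, for $g$ near $f$.

(b)$\Rightarrow$(c). This is Lemma \ref{Lem:star}.

(c)$\Rightarrow$(d). By Lemma \ref{Lem:mane}, Proposition
\ref{Prop:main} applies to every sequence $g_n\to f$. The constant
sequence shows that $H(p)$ is hyperbolic, and hence locally maximal. For
a general sequence, any Hausdorff limit of the $H(p_{g_n})$ is a chain
transitive hyperbolic set containing $p$, so it lies in $H(p)$. Thus,
for $g$ near $f$, the class $H(p_g)$ lies in an isolating neighborhood
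of $H(p)$, and therefore in the continuation $\Lambda_g$ of $H(p)$.
Conversely, $\Lambda_g$ is transitive and hyperbolic and contains $p_g$,
so $\Lambda_g\subset H(p_g)$.

(d)$\Rightarrow$(a), when all periodic orbits of $f$ are hyperbolic. We
use two connecting lemmas.
\begin{itemize}
\item (Bonatti--Crovisier \cite{BoC04}.) For such an $f$, if there are
arbitrarily fine pseudo-orbits from $x$ to $y$, then $y$ is on the
forward orbit of $x$ for some $g$ arbitrarily close to $f$.
\item (L.~Wen \cite{Wen02}.) For each neighborhood $\mathcal U$ of $f$
there are a neighborhood $\mathcal U'\subset\mathcal U$ of $f$ and
numbers $N$, $\rho>1$, $\delta_0>0$ with the following property. Let
$g\in\mathcal U'$ and $\delta\le\delta_0$. Suppose that the sets
$g^k(B(z,\delta))$, $0\le k\le N$, are pairwise disjoint, and call their
union the \emph{tube} at $z$. Let $u$ and $v$ lie outside the tube, and
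suppose that the forward orbit of $u$ and the backward orbit of $v$ meet
$B(z,\delta/\rho)$. Then $v$ is on the forward orbit of $u$ for some
$h\in\mathcal U$ that equals $g$ outside the tube.
\end{itemize}

Write $\Lambda_f=H(p)$ and suppose that $C(p)\ne\Lambda_f$. Since
$\Lambda_f$ is locally maximal and $C(p)$ is chain transitive,
$C(p)\setminus\Lambda_f$ contains points $x\in W^u(\Lambda_f)$ and
$y\in W^s(\Lambda_f)$. Neither is periodic.

Given $\mathcal U$, it is enough to find $g\in\mathcal U$ and a point
$u\in W^u(\Lambda_g)\cap W^s(\Lambda_g)$ outside $\Lambda_g$. Indeed, a
small change of the derivative at $u$ then makes the intersection
transverse. The union of $\Lambda_g$ and the orbit of $u$ becomes a
chain transitive hyperbolic set, so it lies in $H(p_g)$. This
contradicts (d).

If $x$ and $y$ are on the same orbit, take $g=f$. Otherwise apply Wen's
lemma to $\mathcal U$. Choose a tube at $y$ whose closure misses
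$\Lambda_f$, the backward orbit of $x$ and the forward orbit of
$f^{N+1}(y)$, and shrink $\mathcal U'$. Apply the lemma again, to
$\mathcal U'$, obtaining $\mathcal U''$. Choose a tube at $x$ whose
closure misses $\Lambda_f$, the point $y$ and the backward orbit of
$f^{-1}(x)$, and shrink $\mathcal U''$.

The Bonatti--Crovisier lemma gives $g_0\in\mathcal U''$ for which $y$ is
on the forward orbit of $x$. Since local unstable manifolds vary
continuously, there is $u\in W^u(\Lambda_{g_0})$ close to $f^{-1}(x)$
whose backward orbit misses both tubes. Using the tube at $x$, we obtain
$g_1\in\mathcal U'$ for which $u\in W^u(\Lambda_{g_1})$ and $y$ is on
the forward orbit of $u$. In the same way there is
$v\in W^s(\Lambda_{g_1})$ close to $f^{N+1}(y)$ whose forward orbit
misses the tube at $y$, and whose backward orbit passes close to $y$.
Using the tube at $y$, we obtain $g\in\mathcal U$ for which $v$ is on
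the forward orbit of $u$. This $g$ and this $u$ are as required.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Thm:homoclinic}]
We use the following fact from \cite[Section 4]{SaV06}, which is also
proved in \cite[Section 2]{Wen16}. For each neighborhood $\mathcal U$ of
$f$ there is $\delta>0$ with this property: if some $g$ close enough to
$f$ has a point $q\sim p_g$ with a $\delta$-weak eigenvalue, then for
every $\alpha>0$ some $h\in\mathcal U$ has two distinct periodic points,
related to $p_h$, whose orbits stay $\alpha$-close.

Hence a robustly expansive class is a star class. The first assertion
follows from Lemma \ref{Lem:mane} and Proposition \ref{Prop:main},
applied to the constant sequence. For the last special case, note that
Lyapunov stability for $f$ gives $\overline{W^u(p)}\subset H(p)$, and
that $H(p)$ is expansive. The same applies to $f^{-1}$ and
$\overline{W^s(p)}$.
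\end{proof}

\section{An example}\label{Sec:example}

We construct a non-hyperbolic homoclinic class that stays cw-expansive
under all small perturbations. In fact, no three distinct points of it
have orbits that stay close.

Let $f$ be a horseshoe diffeomorphism of $S^2$, built as usual on
$Q=[-1,1]^2$, with a sink and a source outside $Q$. On the two
horizontal strips $R_0$, $R_1$ forming $Q\cap f^{-1}(Q)$, let
$$f(x,y)=(\phi_j(x),\psi_j(y)),\qquad j=0,1.$$
Here $\psi_0$ and $\psi_1$ are affine with slopes $-5$ and $5$, and
$\phi_0$, $\phi_1$ map $[-1,1]$ onto disjoint subintervals of $(-1,1)$.
We require $-\frac12\le\phi_0'<0$ and $0<\phi_1'\le1$, with $\phi_1'=1$
exactly at the fixed point of $\phi_1$. Let $p$ be the fixed point in
$R_0$, which is hyperbolic.

Both maps $\phi_j$ strictly decrease distances. So the maximal invariant
set in $Q$ is conjugate to the full $2$-shift, and it equals both $H(p)$
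and $C(p)$. It is not hyperbolic, since the fixed point in $R_1$ has the
eigenvalue $1$.

Let $g$ be close to $f$. The class $H(p_g)$ lies in the maximal
invariant set of $g$ in $Q$. The horizontal and vertical cone fields
persist, and vertical vectors are expanded. Hence the points with a
given forward itinerary form an almost horizontal Lipschitz curve. The
points with a given backward itinerary form a closed strip between two
almost vertical Lipschitz curves, which may coincide.

Horizontal vectors are contracted on $R_0$. So if the backward itinerary
is eventually $0$, the strip is a single curve. All homoclinic points of
$p_g$ have such itineraries. Thus none of them lies in the interior of a
strip, and neither does any point of $H(p_g)$. It follows that at most
two points of $H(p_g)$ share a full itinerary. Points with different
itineraries are separated at some time by a distance independent of $g$.
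So $H(p_g)$ is cw-expansive for all $g$ near $f$, with a common
constant.

Therefore $C(p_g)$ cannot be replaced by $H(p_g)$ in property (b) of
Theorem \ref{Thm:chain}, and robust expansiveness cannot be weakened to
robust cw-expansiveness in Theorem \ref{Thm:homoclinic}. Since $C(p)$ is
expansive here, the example also shows that the star condition cannot be
dropped from (c).

\end{document}
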